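\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,mathtools,tikz-cd,fullpage}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cls}[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{Set-theoretic solutions of the Pentagon Equation on completely simple semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25; Secondary: 20M17, 20D40}
\keywords{pentagon equation, set-theoretic solution, completely simple semigroup, factorization of a group}

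\begin{document}

\begin{abstract}
A set-theoretic solution $s(x,y)=(xy,\theta_x(y))$ of the Pentagon Equation turns its underlying set into a semigroup. We classify, up to isomorphism, all solutions for which this semigroup is completely simple. Neither bijectivity nor finiteness is assumed. On a left group $I\times G$ the solutions are governed by factorizations $D=\varphi(G)A$ of groups, where $\varphi\colon G\to D$ is a homomorphism and $A$ is a subgroup of $D$. Every such factorization occurs, and a bijective solution requires an exact one. As an application, the solutions with $s^n=\id$, on sets of any cardinality, correspond to pairs formed by a non-zero cardinal and an exact factorization of a group of exponent dividing $n$. The case $n=2$ is the classification of involutive solutions by Colazzo, Jespers and Kubat.
\end{abstract}

\maketitle

\section*{Introduction}

The Pentagon Equation $s_{23}s_{13}s_{12}=s_{12}s_{23}$, abbreviated PE, underlies the theory of multiplicative unitaries \cite{BS93} and encodes finite-dimensional Hopf algebras \cite{Mi04}. Its set-theoretic solutions, for which $s$ is a self-map of the square of a set $S$, go back to Zakrzewski \cite{Za92}, Baaj and Skandalis \cite{BS98}, and Kashaev and Sergeev \cite{KS98}. The first two of these papers construct solutions from exact factorizations of groups. The first component of a solution is an associative multiplication on $S$, and every semigroup arises in this way. The classification problem is therefore to find all solutions on a given class of semigroups.

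Colazzo, Jespers and Kubat \cite{CJK} classified the involutive solutions. These live on left groups, that is, on direct products of a left zero semigroup and a group, and they are determined by a set and two elementary abelian $2$-groups. Castelli \cite{Ca24} studied commutative non-degenerate solutions. Colazzo, Okni\'nski and Van Antwerpen \cite{COV} proved that all finite bijective solutions live on left groups, and classified them by a set and a matched pair of groups. Infinite bijective solutions attached to Hopf algebras were investigated by Colazzo and Janssens \cite{CJ26}.

Much less is known without bijectivity. Catino, Mazzotta and Miccoli \cite{CMM} found all solutions on a group. There are also descriptions of special families on Clifford semigroups \cite{MPS}, of idempotent solutions on monoids with central idempotents \cite{Ma23}, and of families in which the second component is associative too \cite{MP25}; see the survey \cite{Ma25}.

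We determine all solutions on all completely simple semigroups. This class contains the groups, the left groups, the rectangular bands and every finite simple semigroup. The result is thus a common extension of the main theorem of \cite{CJK}, the main theorem of \cite{COV} and the description of solutions on groups in \cite{CMM}.

By Rees's theorem, a completely simple semigroup with maximal subgroup $G$ is encoded by a diagram $L\leftarrow P\rightarrow R$ of free $G$-sets. A \emph{splitting datum} consists of a group homomorphism $G\to D$, an equivariant map from this diagram onto a diagram of $D$-sets with free middle term, and an equivariant family of sections; see Definition~\ref{def:datum}. All such data are produced by a sequence of choices in which no functional equation remains to be solved (Proposition~\ref{pro:recipe}).

\begin{mthm}
\leavevmode
\begin{enumerate}
\item The solutions of the PE on a completely simple semigroup $S$ correspond bijectively, by the formula \eqref{eq:general}, to the equivalence classes of reduced splitting data on $S$. Two solutions are isomorphic if and only if their data are isomorphic.
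\item If $S=I\times G$ is a left group, then a solution amounts to the following choices:
\begin{itemize}
\item[(F1)] a group $D$, a subgroup $A$ and a homomorphism $\varphi\colon G\to D$ with $D=\varphi(G)A$;
\item[(F2)] a set $X$ and a surjection $I\to A\times X$, written $i\mapsto(a_i,\xi_i)$;
\item[(F3)] for each $\xi\in X$, a section $\mu_\xi\colon D/A\to G$ of the map $g\mapsto\varphi(g)A$, with $\mu_\xi(A)=1$;
\item[(F4)] for all $\xi,\eta\in X$ and $d\in D$, an element $\iota_\xi(d,\eta)\in I$ lying over $(\varphi(\mu_\xi(dA))^{-1}d,\eta)$.
\end{itemize}
With $\xi=\xi_i$ and $d=a_i^{-1}\varphi(g)$, the solution is
\begin{equation}\label{eq:left}\tag{$*$}
s((i,g),(j,h))=\Big((i,gh),\big(\iota_\xi(da_j,\xi_j),\ \mu_\xi(dA)^{-1}\mu_\xi(d\varphi(h)A)\big)\Big).
\end{equation}
\item Let $n\geq1$. The solutions with $s^n=\id$, with no assumption on the semigroup, correspond bijectively, up to isomorphism, to pairs formed by a non-zero cardinal $|X|$ and an exact factorization $D=GA$ of a group of exponent dividing $n$.
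\end{enumerate}
\end{mthm}

The new feature in part (2) is that the factorization is arbitrary: $\varphi$ may have a kernel and $\varphi(G)$ may meet $A$. The method is to replace the maps $\theta_x$ by self-maps of the set $P$. These turn out to have a common kernel and to induce a group acting freely on the quotient. No counting is involved, and none of the earlier classifications is used.

\section{Definitions and examples}

Let $S$ be a non-empty set and write a map $s\colon S^2\to S^2$ as $s(x,y)=(xy,\theta_x(y))$. Comparing the components of $s_{23}s_{13}s_{12}$ and $s_{12}s_{23}$ shows \cite{KS98} that $(S,s)$ is a \emph{solution of the PE} exactly when
\begin{align}
(xy)z&=x(yz),\label{eq:p1}\\
\theta_x(y)\theta_{xy}(z)&=\theta_x(yz),\label{eq:p2}\\
\theta_{\theta_x(y)}\theta_{xy}&=\theta_y\label{eq:p3}
\end{align}
for all $x,y,z\in S$. We then speak of a solution \emph{on} the semigroup $S$. An \emph{isomorphism} of solutions is a semigroup isomorphism $f$ satisfying $f\theta_x=\theta'_{f(x)}f$ for all $x$.

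Groups act on the left, and a $G$-set is \emph{free} if all its stabilizers are trivial. The \emph{kernel} of a map of sets is the equivalence relation whose classes are its fibres, and a \emph{section} of a map is a right inverse. A factorization $D=GA$ of a group into subgroups is \emph{exact} if $G\cap A=1$.

The next two examples are verified by substitution.

\begin{exa}\label{exa:nonexact}
Let $G$ be a group and let $S=G\times G$ be the left group with $(a,g)(b,h)=(a,gh)$. Then $\theta_{(a,g)}(b,h)=(a^{-1}gb,1)$ defines a solution. It will correspond to the factorization $G=GG$.
\end{exa}

\begin{exa}\label{exa:band}
Let $S=I\times\Lambda$ be the rectangular band with $(i,\lambda)(j,\kappa)=(i,\kappa)$. For arbitrary idempotent maps $f_\lambda\colon I\to I$, the formula $\theta_{(i,\lambda)}(j,\kappa)=(f_\lambda(j),\kappa)$ defines a solution. In particular, the maps $\theta_x$ can have unrelated kernels, even on a finite simple semigroup.
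\end{exa}

We shall use the Rees construction in the following form.

\begin{dfn}
A \emph{Rees span} over a group $G$ is a diagram $L\xleftarrow{\,l\,}P\xrightarrow{\,r\,}R$ of non-empty free $G$-sets and $G$-maps which induces a bijection $P/G\to L/G\times R/G$.
\end{dfn}

In a Rees span, $l$ and $r$ are surjective, and for $u\in L$ and $v\in R$ there is exactly one $p\in P$ with $r(p)=v$ and $l(p)\in Gu$. Let $S=(L\times R)/G$. We write $[u,v]$ for the orbit of $(u,v)$ and call $Gu$ its \emph{row}. Every pair of elements of $S$ has the form $([u,r(p)],[l(p),v])$, where $(u,p,v)$ is unique up to the diagonal action of $G$. We put
\[[u,r(p)]\,[l(p),v]=[u,v].\]
Every triple of elements of $S$ has the form
\begin{equation}\label{eq:triple}
x=[u,r(p)],\qquad y=[l(p),r(p')],\qquad z=[l(p'),v],
\end{equation}
so the multiplication is associative. A product lies in the row of its first factor.

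After choosing orbit representatives we may write
\begin{equation}\label{eq:coord}
\begin{gathered}
L=G\times I,\qquad R=G\times\Lambda,\qquad P=G\times\Lambda\times I,\\
l(g,\lambda,i)=(gm_{\lambda i},i),\qquad r(g,\lambda,i)=(g,\lambda),
\end{gathered}
\end{equation}
and any matrix $(m_{\lambda i})$ over $G$ can occur. The map $[(g,i),(h,\lambda)]\mapsto(i,g^{-1}h,\lambda)$ identifies $S$ with the Rees matrix semigroup $I\times G\times\Lambda$, in which $(i,g,\lambda)(j,h,\kappa)=(i,gm_{\lambda j}h,\kappa)$. By Rees's theorem \cite[Theorem 3.5]{CP}, these are precisely the completely simple semigroups. The left groups are those with $|\Lambda|=1$, or equivalently with $l$ bijective.

By \cite[Theorem 3.11 and Corollary 3.12]{CP}, every isomorphism between Rees matrix semigroups has the form $(i,g,\lambda)\mapsto(i',a_i\omega(g)b_\lambda,\lambda')$. Here $i\mapsto i'$ and $\lambda\mapsto\lambda'$ are bijections, $\omega\colon G\to G'$ is an isomorphism, and $a_i,b_\lambda\in G'$ satisfy $\omega(m_{\lambda i})=b_\lambda m'_{\lambda'i'}a_i$. It is therefore induced by an isomorphism of Rees spans, namely by $\omega$ and the maps
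\[(g,i)\mapsto(\omega(g)a_i^{-1},i'),\qquad(g,\lambda,i)\mapsto(\omega(g)b_\lambda,\lambda',i'),\qquad(g,\lambda)\mapsto(\omega(g)b_\lambda,\lambda').\]

\section{Solutions on completely simple semigroups: a reduction}

In this section and the next two, $S$ is the semigroup of a Rees span $(L,P,R)$ over $G$. Our first aim is to turn \eqref{eq:p2} and \eqref{eq:p3} into one condition on self-maps of $P$. One may think of an element of $S^n$ as a sequence of $n+1$ points, of which the inner ones lie in $P$. This follows the simplicial interpretation of the PE in \cite{DK}.

Let $\mathcal E$ be the monoid of all maps $F\colon P\to P$ for which there is a map $\widehat F\colon R\to R$ with $rF=\widehat Fr$. The map $\widehat F$ is unique, and $G$ is a subgroup of $\mathcal E$. For $F\in\mathcal E$ define
\[c^F\colon P\times R\to S,\qquad c^F(p,v)=[lF(p),\widehat F(v)].\]

\begin{lem}\label{lem:cocycle}
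A map $c\colon P\times R\to S$ satisfies
\begin{equation}\label{eq:cocycle}
c(p,r(p'))\,c(p',v)=c(p,v)\qquad(p,p'\in P,\ v\in R)
\end{equation}
if and only if $c=c^F$ for some $F\in\mathcal E$. Moreover, $c^F=c^{F'}$ if and only if $F'\in GF$.
\end{lem}

\begin{proof}
Each $c^F$ satisfies \eqref{eq:cocycle}, by the definition of the product. Conversely, assume \eqref{eq:cocycle}. Since $r$ is surjective, the row of $c(p,v)$ depends only on $p$. Fix $p_0\in P$ and an element $u_0$ of the corresponding row, and define $\psi\colon R\to R$ by $c(p_0,v)=[u_0,\psi(v)]$. For $p\in P$, let $F(p)$ be the unique element of $P$ such that $rF(p)=\psi r(p)$ and $lF(p)$ belongs to the row of the elements $c(p,v)$. Then $F\in\mathcal E$ and $\widehat F=\psi$. Writing $c(p,v)=[lF(p),v']$, we get
\[[u_0,\psi(v)]=c(p_0,r(p))\,c(p,v)=[u_0,rF(p)]\,[lF(p),v']=[u_0,v'].\]
Hence $v'=\psi(v)$ and $c=c^F$.

Clearly $c^{gF}=c^F$ for $g\in G$. Suppose that $c^F=c^{F'}$. Replacing $F$ by some $gF$, we may assume that $lF(p_0)=lF'(p_0)$. As $L$ is free, $\widehat F=\widehat{F'}$, and so $rF=rF'$. As $R$ is free, it follows that $lF=lF'$. An element of $P$ is determined by its images under $l$ and $r$, so $F=F'$.
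\end{proof}

\begin{pro}\label{pro:cosets}
The solutions on $S$ are in bijection with the families $(C_u)_{u\in L}$ of cosets $C_u=GF_u\subseteq\mathcal E$ such that, with $M=\bigcup_{u\in L}C_u$ and $C(p)=C_{l(p)}$,
\begin{equation}\label{eq:key}
C(F(p))\,F=C(p)\qquad\text{for all }p\in P\text{ and }F\in G\cup M.
\end{equation}
The solution attached to such a family is given by
\begin{equation}\label{eq:theta}
\theta_{[u,r(p)]}([l(p),v])=[lF(p),\widehat F(v)],\qquad F\in C_u.
\end{equation}
\end{pro}

\begin{proof}
Setting $c_u(p,v)=\theta_{[u,r(p)]}([l(p),v])$, we see that a family of maps $\theta_x$ is the same thing as a family of maps $c_u\colon P\times R\to S$ with $c_{gu}(gp,gv)=c_u(p,v)$ for all $g\in G$. For the triple \eqref{eq:triple} we have
\[\theta_x(y)=c_u(p,r(p')),\quad\theta_{xy}(z)=c_u(p',v),\quad\theta_x(yz)=c_u(p,v),\quad\theta_y(z)=c_{l(p)}(p',v).\]
Thus \eqref{eq:p2} says that each $c_u$ satisfies \eqref{eq:cocycle}. By Lemma~\ref{lem:cocycle} this means that $c_u=c^F$, where $F$ ranges over a uniquely determined coset $C_u$. The invariance of the family becomes $C_{gu}g=C_u$, which is \eqref{eq:key} for $F\in G$. Finally, if $F\in C_u$ and $F'\in C(F(p))$, then
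\[\theta_{\theta_x(y)}\theta_{xy}(z)=\theta_{[lF(p),rF(p')]}([lF(p'),\widehat F(v)])=c^{F'F}(p',v).\]
So \eqref{eq:p3} holds if and only if always $F'F\in C(p)$, which is \eqref{eq:key} for $F\in M$.
\end{proof}

\section{Retraction of a solution and its group}\label{sec:ret}

Fix a solution on $S$ and keep the notation of Proposition~\ref{pro:cosets}. For finite bijective solutions, a common kernel of the maps $\theta_x$ is used in \cite[Section 2]{COV}. For finite commutative non-degenerate solutions, Castelli \cite{Ca24} showed that these maps generate a group acting freely. Example~\ref{exa:band} shows that neither statement extends to our setting. We prove that both have exact counterparts on $P$.

Since $l$ is surjective, $M$ is the union of the cosets $C(p)$. Hence \eqref{eq:key} gives
\begin{equation}\label{eq:div}
GMG=M\qquad\text{and}\qquad M\subseteq MF\quad\text{for every }F\in M.
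\end{equation}

\begin{lem}\label{lem:kernel}
All maps $F\in M$ have the same kernel $\sim$, and all maps $\widehat F$ with $F\in M$ have the same kernel $\approx$. The relation $\sim$ is $G$-invariant, and $C(p)$ depends only on the $\sim$-class of $p$. Each $F\in M$ induces an injective self-map $\overline F$ of $P/{\sim}$.
\end{lem}

\begin{proof}
By \eqref{eq:div}, any member of $M$ factors through any other, and the same then holds for the maps $\widehat F$. This proves the first assertion. The relation $\sim$ is $G$-invariant because $MG=M$. The coset $C(p)=C(F(p))F$ depends only on $F(p)$. Finally, suppose that $F(p)\sim F(p')$, and choose $F'\in M$ with $F'F\in M$. Then $F'F(p)=F'F(p')$, so $p\sim p'$.
\end{proof}

Put $Q=P/{\sim}$ and $W=R/{\approx}$, with quotient maps $\pi\colon P\to Q$ and $\rho\colon R\to W$. Thus $\pi F=\overline F\pi$ for $F\in M$. We call $Q$ the \emph{retract} of the solution.

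\begin{pro}\label{pro:group}
The set $M$ is a subsemigroup of $\mathcal E$, and $D=\{\overline F:F\in M\}$ is a group of permutations acting freely on $Q$. The action of $G$ on $Q$ is given by a homomorphism $\varphi\colon G\to D$.
\end{pro}

\begin{proof}
Choose $p_0\in P$ and $F_0\in C(p_0)$, and put $p_1=F_0(p_0)$. By \eqref{eq:key}, $F_0=EF_0$ for some $E\in C(p_1)$. Then $E(p_1)=p_1$, so \eqref{eq:key} gives $C(p_1)E=C(p_1)$. Therefore $E^2=gE$ for some $g\in G$, and evaluation at $p_1$ shows that $g=1$. Being idempotent and injective, $\overline E$ is the identity.

Let $F\in M$. By \eqref{eq:div}, $E=F'F$ with $F'\in M$, so $\overline{F'}\,\overline F=\id$. Thus the injective map $\overline{F'}$ is also surjective, and $\overline F$ is its inverse. So $D$ consists of permutations and is closed under inversion.

Next let $F\in M$ and $F'\in C(p')$. As $\overline F$ is surjective, $p'\sim F(p)$ for some $p$, and then $F'F\in C(F(p))F=C(p)$. Hence $M$ is a semigroup and $D$ is a group. An element $g\in G$ acts on $Q$ as $\overline{gE}\in D$.

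It remains to prove freeness. Suppose that $F\in M$ and $F(p)\sim p$, and take $F_1\in C(p)$. Since $C(p)F=C(F(p))F=C(p)$, we have $F_1F=gF_1$ for some $g\in G$. But $F_1F(p)=F_1(p)$, so $g=1$. Therefore $\overline{F_1}\,\overline F=\overline{F_1}$ and $\overline F=\id$.
\end{proof}

From now on, every $D$-set is regarded as a $G$-set through $\varphi$.

\begin{lem}\label{lem:W}
There is a surjection $\bar r\colon Q\to W$ with $\bar r\pi=\rho r$, and an action of $D$ on $W$ for which $\bar r$ is a $D$-map. The map $\rho$ is a $G$-map, and $\rho\widehat F=\overline F\rho$ for $F\in M$.
\end{lem}

\begin{proof}
Let $F\in M$. If $p\sim p'$, then $\widehat Fr(p)=rF(p)=rF(p')=\widehat Fr(p')$, so $\bar r$ exists. The equality $\bar r\overline F\pi=\rho\widehat Fr$ shows that $\bar r\overline F(q)$ depends only on $\bar r(q)$. Hence the action of $D$ descends to $W$, and $\overline F\rho r=\rho\widehat Fr$. The last two assertions follow because $r$ is surjective and $\rho r=\bar r\pi$ is a $G$-map.
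\end{proof}

\section{A description of all solutions on completely simple semigroups}

For a homomorphism $\varphi\colon G\to D$ and a $G$-set $T$, let $D\times_GT$ be the induced $D$-set. Its elements are the classes $\cls{d,t}$ of pairs in $D\times T$ under the identifications $\cls{d\varphi(g),t}=\cls{d,gt}$, and $D$ acts by left multiplication on the first coordinate.

\begin{dfn}\label{def:datum}
A \emph{splitting datum} on $S$ consists of the following.
\begin{itemize}
\item[(D1)] A group homomorphism $\varphi\colon G\to D$, a $G$-set $T$, a non-empty free $D$-set $Q$, a $D$-set $W$, a surjective $D$-map $\bar l\colon Q\to U$, where $U=D\times_GT$, and a $D$-map $\bar r\colon Q\to W$.
\item[(D2)] $G$-maps $\nu$, $\pi$ and $\rho$ making the diagram
\[\begin{tikzcd}
L\ar[d,"\nu",swap]&P\ar[l,"l",swap]\ar[r,"r"]\ar[d,"\pi"]&R\ar[d,"\rho"]\\
U&Q\ar[l,"\bar l",swap]\ar[r,"\bar r"]&W
\end{tikzcd}\]
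commutative.
\item[(D3)] For each $t\in T$, a section $\sigma_t$ of $\pi$ and a section $\mu_t$ of $\rho$ with $r\sigma_t=\mu_t\bar r$, such that $\sigma_{gt}(gq)=g\sigma_t(q)$ and $\mu_{gt}(gw)=g\mu_t(w)$ for all $g\in G$, $q\in Q$ and $w\in W$.
\end{itemize}
The datum is \emph{reduced} if $t\mapsto\sigma_t$ is injective. An \emph{isomorphism} of data, on possibly different semigroups, consists of isomorphisms $G\to G'$ and $D\to D'$ and of bijections of $L,P,R,T,Q,W$ onto their counterparts, compatible with all the actions and maps above. It is an \emph{equivalence} if it is the identity on $G$, $L$, $P$ and $R$.
\end{dfn}

\begin{pro}\label{pro:construct}
Every splitting datum defines a solution on $S$ by
\begin{equation}\label{eq:general}
\theta_{[u,r(p)]}([l(p),v])=\big[\,l\sigma_t(d^{-1}\pi(p)),\ \mu_t(d^{-1}\rho(v))\,\big],\qquad\text{where }\nu(u)=\cls{d,t}.
\end{equation}
The objects $Q$, $W$, $D$, $\pi$, $\rho$, $\bar r$ and $\varphi$ of the datum are canonically identified with those attached to this solution in Section~\ref{sec:ret}.
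\end{pro}

\begin{proof}
Put $F_{d,t}=\sigma_td^{-1}\pi$. This map lies in $\mathcal E$, with $\widehat{F_{d,t}}=\mu_td^{-1}\rho$. For $g\in G$ we have
\begin{equation}\label{eq:rules}
gF_{d,t}=F_{d\varphi(g)^{-1},gt},\qquad F_{d,t}\,g=F_{\varphi(g)^{-1}d,t},\qquad F_{d',t'}F_{d,t}=F_{dd',t'}.
\end{equation}
By the first rule, the coset $GF_{d,t}$ consists of the maps attached to the representatives of $\cls{d,t}$. So we may define $C_u=GF_{d,t}$ when $\nu(u)=\cls{d,t}$. The second rule gives $C_{gu}g=C_u$. Let $F=F_{d,t}$, let $p\in P$ and write $\nu l(p)=\cls{d',t'}$. Then
\[\nu lF(p)=\bar l\pi F(p)=\bar l(d^{-1}\pi(p))=\cls{d^{-1}d',t'},\]
and the third rule gives $C(F(p))F=GF_{d^{-1}d',t'}F_{d,t}=GF_{d',t'}=C(p)$. Thus \eqref{eq:key} holds, and \eqref{eq:theta} is the formula \eqref{eq:general}.

The set $T$ is non-empty, so $\pi$ and $\rho$ are surjective. Since $\nu l=\bar l\pi$ is surjective too, $M$ consists of all the maps $F_{d,t}$. The kernels of $F_{d,t}$ and $\widehat{F_{d,t}}$ are those of $\pi$ and $\rho$, and $F_{d,t}$ induces $d^{-1}$ on $Q$. As $D$ acts faithfully on $Q$, the last assertion follows.
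\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be a completely simple semigroup. The formula \eqref{eq:general} gives a bijection between the equivalence classes of reduced splitting data on $S$ and the solutions of the PE on $S$. Two solutions on completely simple semigroups are isomorphic if and only if their reduced data are isomorphic.
\end{thm}

\begin{proof}
Start with a solution, and take $Q,W,D,\pi,\rho,\bar r,\varphi$ from Section~\ref{sec:ret}. Let
\[T=\{t\in M:\overline t=\id\},\]
with $G$ acting by conjugation. By Lemmas~\ref{lem:kernel} and~\ref{lem:W}, each $t\in T$ can be written uniquely as $t=\sigma_t\pi$, with $\widehat t=\mu_t\rho$, where $\sigma_t$ and $\mu_t$ are sections of $\pi$ and $\rho$. From $rt=\widehat tr$ we get $r\sigma_t=\mu_t\bar r$. The equivariance conditions hold by the definition of the action on $T$. So (D3) is satisfied, and $t\mapsto\sigma_t$ is injective.

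We claim that $(d,t)\mapsto F_{d,t}=\sigma_td^{-1}\pi$ is a bijection $D\times T\to M$. If $F\in M$ and $\overline F=d^{-1}$, then $F_{d,t}=tF\in M$. The map $F_{d,t}$ determines $d$, because it induces $d^{-1}$ on $Q$, and then it determines $\sigma_t$. Given $F\in M$, put $d=\overline F^{\,-1}$, choose $F'\in M$ with $\overline{F'}=d$, and let $t=FF'\in T$. Since $F'F(p)\sim p$ for every $p$, we obtain $F_{d,t}=FF'F=F$. This proves the claim.

By the first rule in \eqref{eq:rules}, the map $\cls{d,t}\mapsto GF_{d,t}$ is now a bijection from $U=D\times_GT$ onto the set of cosets $GF$ contained in $M$. Let $\nu(u)$ and $\bar l(\pi(p))$ be the elements of $U$ corresponding to $C_u$ and $C(p)$. Then $\bar l$ is well defined by Lemma~\ref{lem:kernel}, it is surjective, and $\nu l=\bar l\pi$. Let $F\in M$, put $d=\overline F$ and write $\bar l(d\pi(p))=\cls{d',t'}$. By \eqref{eq:key},
\[C(p)=GF_{d',t'}F=G\sigma_{t'}(d')^{-1}d\pi=GF_{d^{-1}d',t'},\]
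that is, $\bar l(\pi(p))=d^{-1}\bar l(d\pi(p))$. So $\bar l$ is a $D$-map, and consequently $\nu$ is a $G$-map. We have built a reduced datum, and by Proposition~\ref{pro:cosets} it gives back the original solution.

Now consider any reduced datum defining this solution. By Proposition~\ref{pro:construct}, we may identify its objects $Q,W,D,\pi,\rho,\bar r,\varphi$ with those used above. The map $t\mapsto\sigma_t\pi$ identifies its $G$-set $T$ with $\{F\in M:\overline F=\id\}$, and it respects the sections. Since $\cls{d,t}\mapsto GF_{d,t}$ is injective, the cosets $C_u$ determine $\nu$ and $\bar l$. So the datum is equivalent to the one just built. Equivalent data obviously define the same solution.

Finally, an isomorphism of data induces an isomorphism of solutions. Conversely, an isomorphism of solutions is induced by an isomorphism of Rees spans. Transporting the first datum along the latter gives a reduced datum for the second solution, which is equivalent to the second datum by uniqueness.
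\end{proof}

We now list all splitting data. The objects in (D1) are purely group-theoretic: $Q$ is isomorphic to $D\times X$ for a set $X$, and the pair $(\bar l,\bar r)$ is then just a map $X\to U\times W$.

\begin{pro}\label{pro:recipe}
Objects as in \textup{(D1)} extend to a splitting datum on some completely simple semigroup if and only if
\begin{itemize}
\item[(a)] $G$ acts freely on $T\times W$;
\item[(b)] for all $z\in U$ and $w\in W$ there is $q\in Q$ with $\bar l(q)=z$ and $\bar r(q)\in Gw$.
\end{itemize}
In this case all extensions are obtained, in the coordinates \eqref{eq:coord}, by the following steps. Each step can be carried out whatever was chosen before.
\begin{enumerate}
\item Choose a family $(w_\lambda)_{\lambda\in\Lambda}$ meeting every $G$-orbit of $W$, and put $\rho(g,\lambda)=gw_\lambda$. For one pair $(t,w)$ in each $G$-orbit of $T\times W$, choose $\mu_t(w)\in\rho^{-1}(w)$, and extend equivariantly.
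\item Choose a family $(z_i)_{i\in I}$ in $U$ and pairs $(m_{\lambda i},q_{\lambda i})\in G\times Q$ with $\bar l(q_{\lambda i})=m_{\lambda i}z_i$ and $\bar r(q_{\lambda i})=w_\lambda$. Put $\nu(g,i)=gz_i$ and $\pi(g,\lambda,i)=gq_{\lambda i}$. These families have to be large enough for all the sets
\[P(t,q)=\{p\in P:\pi(p)=q,\ r(p)=\mu_t\bar r(q)\}\]
to be non-empty.
\item For one pair $(t,q)$ in each $G$-orbit of $T\times Q$, choose $\sigma_t(q)\in P(t,q)$, and extend equivariantly.
\end{enumerate}
\end{pro}

\begin{proof}
In a datum, $(t,w)\mapsto\mu_t(w)$ is a $G$-map into the free $G$-set $R$, which gives (a). Given $z$ and $w$, choose $u\in\nu^{-1}(z)$, $v\in\rho^{-1}(w)$ and $p\in P$ with $l(p)=u$ and $r(p)\in Gv$. Then $q=\pi(p)$ is as in (b).

Assume (a) and (b). By (a), $G$ acts freely on $T\times W$ and on $T\times Q$, so the equivariant extensions in steps (1) and (3) exist and are unique. The three steps are then exactly (D2) and (D3) written in coordinates, and it remains to see that step (2) is possible. Given any $z_i$ and $\lambda$, condition (b) provides $q$ and $g$ with $\bar l(q)=z_i$ and $\bar r(q)=gw_\lambda$. So $(g^{-1},g^{-1}q)$ is an admissible value of $(m_{\lambda i},q_{\lambda i})$. Given $(t,q)$, write $\mu_t\bar r(q)=(g,\lambda)$. Include in $I$ an index $i$ with $z_i=\bar l(g^{-1}q)$ and $(m_{\lambda i},q_{\lambda i})=(1,g^{-1}q)$, the entries for the other elements of $\Lambda$ being any admissible ones. Then $(g,\lambda,i)\in P(t,q)$.
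\end{proof}

\begin{exa}
Let $\varphi\colon G\to D$ be any homomorphism and let $W$ be any non-empty $D$-set. Take $T=G$, so that $U=D$, and take $Q=D\times W$ with the diagonal action and the two projections. Conditions (a) and (b) hold. Hence every pair $(\varphi,W)$ is attached to some solution on a completely simple semigroup.
\end{exa}

\section{Solutions on left groups}

Let $S=I\times G$, with $(i,g)(j,h)=(i,gh)$. Its Rees span is $L=P=G\times I$ and $R=G$, with $l=\id$, $r(g,i)=g$ and $[(g,i),h]=(i,g^{-1}h)$.

We call the objects (F1)--(F4) of the Introduction a \emph{factorization datum} on $S$. An isomorphism of such data consists of isomorphisms $G\to G'$ and $D\to D'$ and bijections $I\to I'$ and $X\to X'$ carrying one datum to the other. It is an equivalence if it is the identity on $G$ and $I$.

\begin{thm}\label{thm:left}
The formula \eqref{eq:left} gives a bijection between the equivalence classes of factorization data on a left group $S$ and the solutions of the PE on $S$. Two solutions on left groups are isomorphic if and only if their factorization data are isomorphic.
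\end{thm}

\begin{proof}
Given a factorization datum, let $T=G\times X$, with $G$ acting on the first factor. Then $U=D\times X$. Put $Q=U$, $\bar l=\id$, $W=D/A$ and $\bar r(d,\eta)=dA$, and define
\begin{equation}\label{eq:pi}
\nu(g,i)=\pi(g,i)=(\varphi(g)a_i,\xi_i),\qquad\rho(g)=\varphi(g)A,\qquad\sigma_\xi(d,\eta)=(\mu_\xi(dA),\iota_\xi(d,\eta)).
\end{equation}
By (F3) and (F4), $\mu_\xi$ and $\sigma_\xi$ are sections of $\rho$ and $\pi$, with $r\sigma_\xi=\mu_\xi\bar r$. Attach them to $(1,\xi)\in T$ and extend equivariantly. This is a splitting datum. For $u=(1,i)$, $p=(g,j)$ and $v=gh$, the formula \eqref{eq:general} becomes \eqref{eq:left}. So \eqref{eq:left} is a solution.

Conversely, take any solution on $S$, with the notation of Section~\ref{sec:ret}. The group $G$ is transitive on $W=\rho(G)$. Hence $W=D/A$ and $D=\varphi(G)A$, where $A$ is the stabilizer of $\rho(1)$ in $D$. For $q=\pi(p)$, let $F_q$ be the unique member of $C(p)$ with $rF_q(p)=1$. By Lemma~\ref{lem:kernel}, it depends only on $q$. For $F\in M$, the map $F_{\overline F(q)}F$ lies in $C(p)$ and has the same normalization, so
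\begin{equation}\label{eq:Fq}
F_{\overline F(q)}F=F_q.
\end{equation}
It follows that $X=\{q\in Q:\overline{F_q}=\id\}$ meets each $D$-orbit exactly once. We identify $Q$ with $D\times X$ by writing $d\xi$ as $(d,\xi)$.

For $\xi\in X$, write $F_\xi=\sigma_\xi\pi$ and $\widehat{F_\xi}=\mu_\xi\rho$, where $\sigma_\xi$ and $\mu_\xi$ are sections. Then $\mu_\xi\bar r(\xi)=r\sigma_\xi(\xi)=1$. Applying $\rho$ gives $\bar r(\xi)=A$. Therefore $\mu_\xi(A)=1$ and $\bar r(d,\xi)=dA$. Since $\bar r\pi(1,i)=\rho(1)=A$, we have $\pi(1,i)=(a_i,\xi_i)$ with $a_i\in A$. As $r\sigma_\xi=\mu_\xi\bar r$, the maps $\pi$ and $\sigma_\xi$ have the form \eqref{eq:pi}. The equality $\pi\sigma_\xi=\id$ is (F4), and taking $d\in A$ in (F4) gives the surjectivity in (F2). Finally, \eqref{eq:Fq} gives $F_{(d,\xi)}=\sigma_\xi d^{-1}\pi$, so \eqref{eq:theta} is the formula \eqref{eq:left}.

If the solution was defined by a factorization datum, this procedure returns that datum up to equivalence. Indeed, Proposition~\ref{pro:construct} recovers $D$, $\varphi$, $\pi$ and $\rho$, and hence $A$. Since $\mu_\xi(A)=1$, the normalized map $F_{(d,\xi)}$ is $\sigma_\xi d^{-1}\pi$, which recovers $X$ and the sections.

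Every isomorphism of left groups is the product of a bijection $I\to I'$ and an isomorphism $G\to G'$. So the last assertion follows by transport of structure, as in Theorem~\ref{thm:main}.
\end{proof}

\begin{exa}
If $|I|=1$, then $A=1$, $|X|=1$ and $\varphi$ is surjective. So $\theta_g(h)=\mu(\varphi(g))^{-1}\mu(\varphi(gh))$ for a section $\mu$ of a quotient of $G$. This is the description of the solutions on groups in \cite{CMM}.

In general, every triple $(D,A,\varphi)$ as in (F1) occurs, already with $I=A$ and $|X|=1$. In particular, the subgroup $\varphi^{-1}(A)$, which is normal when $S$ is a group, can be any subgroup of $G$: take $D=G$ and $\varphi=\id$. The case $A=D=G$ is Example~\ref{exa:nonexact}.
\end{exa}

Because the parameters are unique, the solutions on a finite left group can be counted.

\begin{cor}\label{cor:count}
Let $G$ be a finite group and let $N_n$ be the number of solutions on the left group $\{1,\dotsc,n\}\times G$. Then, as formal power series,
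\[\sum_{n\geq1}N_n\frac{z^n}{n!}=\sum_{(D,A,\varphi)}\ \sum_{m\geq1}\frac{(|G|/k)^{m(k-1)}}{m!\,|\Aut(D,A,\varphi)|}\bigg(\sum_{j\geq1}j^{mk}\frac{z^j}{j!}\bigg)^{m|A|}.\]
Here $(D,A,\varphi)$ runs over the triples \textup{(F1)} with $D$ finite, up to isomorphisms that preserve $A$ and $\varphi$. The group $\Aut(D,A,\varphi)$ consists of the automorphisms of this kind, and $k=[D:A]$.
\end{cor}

\begin{proof}
Fix the triple, the set $X=\{1,\dotsc,m\}$ and a surjection (F2) with fibres of sizes $n_{a,\eta}$. For each $\xi$ there are $(|G|/k)^{k-1}$ choices of $\mu_\xi$. As $d$ runs over $D$, the element $\varphi(\mu_\xi(dA))^{-1}d$ takes each value in $A$ exactly $k$ times. So there are $\prod_{a,\eta}n_{a,\eta}^k$ choices of $\iota_\xi$. The equivalence classes of data are the orbits of $\Aut(D,A,\varphi)\times\Sym(X)$. This group acts freely, because (F2) is surjective and $D=\varphi(G)A$. Summing over the surjections gives the formula.
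\end{proof}

For example, the left zero semigroups of orders $1$, $2$ and $3$ carry $1$, $5$ and $31$ solutions.

\section{Bijective and periodic solutions}

We first locate the bijective solutions within the classification. Let $D=GA$ be an exact factorization, and write $d=\gamma(d)\alpha(d)$ with $\gamma(d)\in G$ and $\alpha(d)\in A$. For a non-empty set $X$, consider on $X\times A\times G$ the map
\begin{equation}\label{eq:exact}
s((\xi,a,g),(\eta,b,h))=((\xi,a,gh),(\eta,cb,\gamma(ch))),\qquad\text{where }c=\alpha(a^{-1}g).
\end{equation}
In other coordinates, these are the matched pair solutions of \cite{Za92,BS98,COV}.

\begin{pro}\label{pro:bij}
For a solution on a completely simple semigroup, the following are equivalent: $s$ is injective; $s$ is surjective; $s$ is isomorphic to a map \eqref{eq:exact}. In this case $|X|$ and the triple $(D,G,A)$, up to isomorphism, form a complete invariant of the solution.
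\end{pro}

\begin{proof}
Fix $x=[u,v]$ and $F\in C_u$. The pairs with product $x$ are the pairs $([u,r(p)],[l(p),v])$, one for each $p\in P$, and $s$ sends them to $(x,[lF(p),\widehat F(v)])$. The map $u'\mapsto[u',\widehat F(v)]$ from $L$ to $S$ is injective. It is surjective exactly when $R$ is one orbit, that is, when $l$ is bijective. Thus $s$ is injective if and only if all the maps $lF$, with $F\in M$, are injective. Likewise, $s$ is surjective if and only if $l$ is bijective and all the maps $lF$ are surjective.

If $s$ is injective, then each $F$ is injective, so $\pi$ is bijective. Then $F=\pi^{-1}\overline F\pi$ is bijective, and hence so is $l$. If $s$ is surjective, then $l$ is bijective and each $F=\sigma_td^{-1}\pi$ is surjective. So the section $\sigma_t$ is surjective and $\pi$ is bijective. Conversely, if $l$ and $\pi$ are bijective, then so is $s$.

Assume that $l$ is bijective, so that $S$ is a left group. By \eqref{eq:pi}, $\pi$ is bijective if and only if $\varphi^{-1}(A)=1$ and (F2) is a bijection. Then $D=GA$ is an exact factorization and $I$ may be identified with $X\times A$. The choices (F3) and (F4) are forced: $\mu_\xi(dA)=\gamma(d)$ and $\iota_\xi(d,\eta)=(\eta,\alpha(d))$. Now \eqref{eq:left} becomes \eqref{eq:exact}, and the last assertion follows from Theorem~\ref{thm:left}.
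\end{proof}

Call a solution \emph{periodic} if each element of $S^2$ is fixed by some positive power of $s$. Periodic solutions are bijective, and they include all solutions of finite order and all finite bijective solutions. The next lemma was proved in \cite{CJK} for involutive solutions and in \cite{COV} for finite ones.

\begin{lem}\label{lem:periodic}
The semigroup of a periodic solution is a left group.
\end{lem}

\begin{proof}
Let $x,y\in S$ and choose $n\geq2$ with $s^n(x,y)=(x,y)$. The first coordinate shows that $xyz=x$ for some $z\in S$. In particular, $E_x=\{e\in S:xe=x\}$ is non-empty. Let $\beta_x$ be the restriction of $\theta_x$ to $E_x$, viewed as a partial self-map of $S$. It is injective, because $s(x,e)=(x,\beta_x(e))$.

We claim that $s(a,b)=(x,y)$ implies $\beta_b=\beta_y\beta_x$, including equality of domains. By \eqref{eq:p2} we have $s(a,be)=(xe,y\theta_x(e))$ for every $e\in S$. Since $s$ is injective, $be=b$ if and only if $e\in E_x$ and $\theta_x(e)\in E_y$. Moreover, $\theta_b=\theta_y\theta_x$ by \eqref{eq:p3}. This proves the claim.

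Write $s^{-k}(x,y)=(x_k,y_k)$. By the claim, $\beta_{y_{k+1}}=\beta_{y_k}\beta_{x_k}$. Since $y_n=y$, we get
\[\beta_y=\beta_y\beta_x\beta_{x_1}\dotsm\beta_{x_{n-1}}.\]
As $\beta_y$ is injective, $E_y\subseteq\theta_x(E_x)$ for all $x,y\in S$. For $y=x$ this says that $s^{-1}$ maps $\{x\}\times E_x$ into itself. By periodicity, so does $s$, and hence $\theta_x(E_x)=E_x$. Therefore $E_y\subseteq E_x$ for all $x,y$. So all the sets $E_x$ are equal to one set $E$, which consists of right identities and in particular of idempotents.

Given $y\in S$, the first paragraph provides $z$ and $z'$ with $yz\in E$ and $zz'\in E$. For every $x\in S$ we obtain $xzy=xzy(zz')=xz(yz)z'=xzz'=x$. Thus $Sy=S$. A left simple semigroup with an idempotent is a left group \cite[Theorem 1.27]{CP}.
\end{proof}

For finite $D$, the order formula below is the set-theoretic counterpart of the known equality between the exponent of a bismash product Hopf algebra and that of the factorized group; see \cite{LMS,Na07}.

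\begin{thm}\label{thm:periodic}
The periodic solutions of the PE are, up to isomorphism, exactly the maps \eqref{eq:exact} in which $D$ is a torsion group. Two of them are isomorphic if and only if the cardinals $|X|$ are equal and the triples $(D,G,A)$ are isomorphic. Moreover, $s^n=\id$ if and only if the exponent of $D$ divides $n$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:periodic} and Proposition~\ref{pro:bij}, it suffices to compute the periods of the map \eqref{eq:exact}. Put $h_0=h$ and $c_0=c$, and define $h_k\in G$ and $c_k\in A$ recursively by $c_kh_k=h_{k+1}c_{k+1}$. Since $\alpha(a^{-1}gh)=\alpha(ch)$, induction gives
\[s^n((\xi,a,g),(\eta,b,h))=((\xi,a,gh_0\dotsm h_{n-1}),(\eta,c_{n-1}\dotsm c_0b,h_n)).\]
Let $z_k=h_kc_k$. Then $z_{k+1}=c_kh_k$ is conjugate to $z_k$, and $z_k^n=h_kz_{k+1}^{n-1}c_k$. By induction,
\[z_k^n=(h_k\dotsm h_{k+n-1})(c_{k+n-1}\dotsm c_k).\]
If $s^n$ fixes the given pair, it follows that $z_0^n=1$. Conversely, suppose that $z_0^n=1$. Then also $z_1^n=1$. By exactness, the products $h_0\dotsm h_{n-1}$, $c_{n-1}\dotsm c_0$ and $h_1\dotsm h_n$ are trivial. Hence $h_n=h_0$, and $s^n$ fixes the pair. So the period of the pair is the order of $hc$ in $D$. Every element of $D$ has the form $hc$, as one sees by taking $g=1$ and $a=c^{-1}$.
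\end{proof}

Theorems~\ref{thm:main}, \ref{thm:left} and~\ref{thm:periodic} together prove the Theorem of the Introduction.

If $s^2=\id$, then $D=A\times G$ is an elementary abelian $2$-group, and \eqref{eq:exact} reads
\[s((\xi,a,g),(\eta,b,h))=((\xi,a,gh),(\eta,ab,h)).\]
The triple $(D,G,A)$ is then determined by $|A|$ and $|G|$. On a set with $2^n(2m+1)$ elements this leaves $\binom{n+2}{2}$ isomorphism classes, and we recover the main theorem of \cite{CJK}.

We do not classify solutions on semigroups that are not completely simple. That problem includes the description of all idempotent endomorphisms $f$ of all semigroups, since each of them gives the solution $(xy,f(y))$ \cite{CMM}. It also includes non-periodic bijective solutions, such as $s(x,y)=\big(xy,\frac{(1-x)y}{1-xy}\big)$ on the real interval $(0,1)$ \cite{KS98}.

\begin{thebibliography}{99}

\bibitem{BS93} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 425--488.

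\bibitem{BS98} S. Baaj and G. Skandalis, \emph{Transformations pentagonales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{327} (1998), 623--628.

\bibitem{Ca24} M. Castelli, \emph{On commutative set-theoretic solutions of the Pentagon Equation}, arXiv:2404.13758.

\bibitem{CMM} F. Catino, M. Mazzotta and M. M. Miccoli, \emph{Set-theoretical solutions of the pentagon equation on groups}, Comm. Algebra \textbf{48} (2020), 83--92.

\bibitem{CP} A. H. Clifford and G. B. Preston, \emph{The Algebraic Theory of Semigroups, Vol.~I}, Mathematical Surveys 7, Amer. Math. Soc., Providence, 1961.

\bibitem{CJ26} I. Colazzo and G. Janssens, \emph{On set-theoretic solutions of pentagon equation and positive basis Hopf algebras}, arXiv:2601.22089.

\bibitem{CJK} I. Colazzo, E. Jespers and {\L}. Kubat, \emph{Set-theoretic solutions of the Pentagon Equation}, Comm. Math. Phys. \textbf{380} (2020), 1003--1024.

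\bibitem{COV} I. Colazzo, J. Okni\'nski and A. Van Antwerpen, \emph{Bijective solutions to the Pentagon Equation}, arXiv:2405.20406.

\bibitem{DK} T. Dyckerhoff and M. Kapranov, \emph{Higher Segal Spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem{KS98} R. M. Kashaev and S. M. Sergeev, \emph{On pentagon, ten-term, and tetrahedron relations}, Comm. Math. Phys. \textbf{195} (1998), 309--319.

\bibitem{LMS} R. Landers, S. Montgomery and P. Schauenburg, \emph{Hopf powers and orders for some bismash products}, J. Pure Appl. Algebra \textbf{205} (2006), 156--188.

\bibitem{Ma23} M. Mazzotta, \emph{Idempotent set-theoretical solutions of the pentagon equation}, arXiv:2301.01643.

\bibitem{Ma25} M. Mazzotta, \emph{Set-theoretical solutions to the pentagon equation: a survey}, Commun. Math. \textbf{33} (2025), no.~3; arXiv:2312.16958.

\bibitem{MPS} M. Mazzotta, V. P\'erez-Calabuig and P. Stefanelli, \emph{Set-theoretical solutions of the pentagon equation on Clifford semigroups}, arXiv:2301.09944.

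\bibitem{MP25} M. Mazzotta and A. Pilitowska, \emph{Associative pentagon algebras}, arXiv:2506.14216.

\bibitem{Mi04} G. Militaru, \emph{Heisenberg double, pentagon equation, structure and classification of finite-dimensional Hopf algebras}, J. London Math. Soc. (2) \textbf{69} (2004), 44--64.

\bibitem{Na07} S. Natale, \emph{On the exponent of tensor categories coming from finite groups}, Israel J. Math. \textbf{162} (2007), 253--273.

\bibitem{Za92} S. Zakrzewski, \emph{Poisson Lie groups and pentagonal transformations}, Lett. Math. Phys. \textbf{24} (1992), 13--19.

\end{thebibliography}

\end{document}
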